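\documentclass{amsart}
\usepackage{amssymb}
\title{A Marchenko--Pastur law and a CLT for random hypergraph states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Assumption}[subsection]{Assumption}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\begin{document}
\begin{abstract}
We study the sign matrix $(-1)^{P(x,y)}$, where $P$ is a random multilinear
form of fixed degree $d\geq3$ over the field with two elements. Its singular
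values give the entanglement spectrum of a random $d$-uniform hypergraph
state. At fixed aspect ratio we prove the Marchenko--Pastur law, convergence
of both extreme singular values, and a limit theorem for linear statistics.
The fluctuations are Gaussian for $d\geq4$, but have a Poisson component for
$d=3$. We also prove, for all aspect ratios, the estimates for the purity
conjectured by Zhou and Hamma.
\end{abstract}
\maketitle

\section{Introduction}
The singular values of a large matrix with independent entries are described
by the theorem of Marchenko and Pastur \cite{MP}. The same law governs the
entanglement of a uniformly random bipartite quantum state, and accounts for
Page's formula \cite{Page} for its entropy. See \cite{BS} for the theory of
such matrices, including extreme eigenvalues and fluctuations.

This paper concerns matrices with very little independence. The following
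special case shows what to expect. Put $N=2^n$, and let $P$ be the polynomial
on $\FF^n\times\FF^n$ which contains each product of three distinct variables
with probability $1/2$, independently. Let $A$ be the $N$-by-$N$ matrix with
entries $(-1)^{P(x,y)}$, and put $S=AA^T/N$. The matrix is determined by
$O(\log^3N)$ random bits, and the product of its entries over any
four-dimensional affine subspace is $1$. We show that nevertheless the
spectrum of $S$ obeys the Marchenko--Pastur law, and that
$\|A\|/\sqrt N\to2$. The structure of $A$ becomes visible at the next order:
\[
\tr S^2-(2N-1)
\]
converges in distribution to the difference of two independent Poisson
variables of mean $2$. If the degree of $P$ is raised to four, this anomaly
disappears, and linear statistics satisfy the same central limit theorem as
for independent signs. If it is lowered to two, all nonzero eigenvalues of $S$
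coincide. Thus three is the least degree for the law of large numbers, and
four is the least degree for the CLT.

The proof has an algebraic part and an enumerative part. A closed walk may
contribute to a moment of $S$ even though it traverses some edges an odd number
of times, provided that these edges annihilate every monomial of $P$. We must
show that such sets of edges are rare. For sets of bounded size we count
subspaces orthogonal to spaces of products, as Dalzell, Harrow, Koh and La
Placa \cite{DHKL} did for the moments of the bias of a random cubic. To locate
the extreme eigenvalues we need sets of size much larger than $\log N$, and
then there are too many subspaces. Our main estimate,
Proposition~\ref{prop:large}, covers this range by revealing coordinates
successively and applying a linear version \cite{BL} of Petridis's proof
\cite{Pet} of Pl\"unnecke's inequality. The enumerative part uses known tools:
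non-backtracking walks as in \cite{FS}, coding of walks as in \cite{FK}, and
the classification of words up to equivalence, with the reduction of joint
moments to matched pairs, as in \cite{Jon} and \cite{AZ}.

The question comes from quantum information theory. After normalization, the
entries of $A$ are the amplitudes of a \emph{hypergraph state} \cite{RHBM};
see \cite{PBM} for a recent review. Zhou and Hamma \cite{ZH} studied the
entanglement of random $d$-uniform hypergraph states for $d=2,3$ through the
\emph{purity}, that is, the second moment of the spectrum. For $d=3$ they
computed its mean and showed that its variance has the same order as for a
uniformly random state. They conjectured that these results persist for fixed
$d>3$. The purity for independent phases is studied in \cite{TSF}, and
numerical work on entanglement spectra of commuting circuits can be found in
\cite{PK}. There is also a literature on matrices built from linear codes. In
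\cite{BT} and \cite{CKX} the rows are independent codewords. In \cite{SXT} and
\cite{ST} the whole matrix is one codeword, as it is here, but limit theorems
are obtained by letting the order of independence of the entries grow with $N$.
To our knowledge, neither the limiting spectrum, nor its edges, nor the law of
its fluctuations was known for hypergraph states of any fixed degree $d\geq3$.

The paper is organized as follows. The model is defined in \S\ref{sec:model}
and the results are stated in \S\ref{sec:main}. In \S\ref{sec:words} we express
traces as sums over words. The algebraic estimates occupy \S\ref{sec:columns}
and \S\ref{sec:large}, and in \S\ref{sec:proofI} they yield the limiting
spectrum and its edges. In \S\ref{sec:areas} we identify the terms which
survive in joint moments, and in \S\ref{sec:proofII} we deduce the fluctuation
theorem. Purity and entropies are treated in \S\ref{sec:entropy}.

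\section{The model}\label{sec:model}
We allow the random polynomial to be added to an arbitrary Boolean function.
This costs nothing in the proofs, and it lets us treat several ensembles at
once.

\subsection{Random matrices}
Fix an integer $d\geq3$. Let $1\leq n\leq m$, and put $N=2^n$, $M=2^m$. We
write points of $\FF^{n+m}$ as $z=(x,y)$ with $x\in\FF^n$ and $y\in\FF^m$. Let
\[
P(z)=\sum_{I\subset\{1,\dots,n+m\},\ |I|=d}\xi_I\prod_{i\in I}z_i,
\]
where the $\xi_I$ are independent and uniform in $\FF$. Let
$R:\FF^{n+m}\to\FF$ be any function, possibly random, independent of $P$. Put
\[
A(x,y)=(-1)^{P(x,y)+R(x,y)},\qquad S=M^{-1}AA^T,\qquad \varrho=N^{-1}S,
\]
and let $\lambda_1\leq\dots\leq\lambda_N$ be the eigenvalues of $S$. The matrix
$\varrho$ is the reduced density matrix, on the first $n$ qubits, of the state
with amplitudes $(NM)^{-1/2}A(x,y)$.

The choice $R=0$ gives the ensemble of \cite{ZH}. Taking $R$ uniform among
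polynomials of degree less than $d$ gives a uniform Reed--Muller codeword.
Taking $R$ uniform among all functions gives independent signs.

\subsection{Null families}
A finite family $z=(z(e))_{e\in E}$ of points of $\FF^{n+m}$, with repetitions
allowed, is \emph{null} if every product of $d$ distinct coordinates sums to
zero over the family. This property depends only on the set of points occurring
an odd number of times. Averaging over the $\xi_I$ gives
\begin{equation}\label{eq:null}
\Big|\EE\prod_{e\in E}A(z(e))\Big|\leq\one_{\{z\text{ is null}\}}.
\end{equation}

\section{Assumptions and main theorems}\label{sec:main}
Except where the contrary is stated, we work under the following
\begin{Assumption}\label{ass}
The integers $d\geq3$ and $\tau=m-n\geq0$ are fixed, and $n\to\infty$.
\end{Assumption}
\noindent The letter $C$ denotes constants which may depend on $d$ and $\tau$,
but not on $n$ or $R$. Put $\kappa=N/M=2^{-\tau}$ and
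$\lambda_\pm=(1\pm\sqrt\kappa)^2$. The Marchenko--Pastur law $\mu_\kappa$ has
density $\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}/(2\pi\kappa\lambda)$ on
$[\lambda_-,\lambda_+]$.

\begin{Theorem}\label{thm:LLN}
Let Assumption~\ref{ass} hold. Then: (i) Almost surely,
$N^{-1}\sum_i\delta_{\lambda_i}$ converges weakly to $\mu_\kappa$.
(ii) For large $n$, with probability at least $1-1/N$,
\[
\lambda_--Cn^{-2/3}\leq\lambda_1\leq\lambda_N\leq\lambda_++Cn^{-2/3}.
\]
In particular $\lambda_1\to\lambda_-$ and $\lambda_N\to\lambda_+$ almost surely.
\end{Theorem}

\noindent The almost sure statements hold for any coupling of the different
values of $n$. For a function $f$ put
\[
a_\ell(f)=\frac1\pi\int_0^\pi f(1+\kappa+2\sqrt\kappa\cos\phi)\cos\ell\phi\,d\phi.
\]

\begin{Theorem}\label{thm:CLT}
Let Assumption~\ref{ass} hold. If $d=3$, assume also that $R$ is a polynomial
of degree at most $3$. Let $f:\RR\to\RR$ be analytic in a neighborhood of
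$[\lambda_-,\lambda_+]$. Then
\[
\tr f(S)-N\int f\,d\mu_\kappa\ \longrightarrow\ E_f+\sum_{\ell\geq2}a_\ell(f)Z_\ell
\]
in distribution. The constant $E_f$ depends only on $f$ and $\kappa$. The
$Z_\ell$ are independent, and $Z_\ell$ is centered Gaussian of variance $2\ell$,
with one exception: when $d=3$, the variable $Z_2$ is the difference of two
independent Poisson variables of mean $2$.
\end{Theorem}

\noindent For the purity no assumption on the aspect ratio is needed. The case
$R=0$ of the next result gives the estimates conjectured in \cite{ZH}.

\begin{Theorem}\label{thm:purity}
For every $d\geq3$ and all $1\leq n\leq m$, with constants depending only on $d$,
\begin{align*}
\EE\tr\varrho^2&=\frac{N+M-1}{NM}+O\Big(\frac{(n+m)^C}{(NM)^2}\Big),\\
\Var\tr\varrho^2&=\frac{4(N-1)(M-1)+O((n+m)^C)}{(NM)^3}.
\end{align*}
\end{Theorem}

\section{Words, graphs and traces}\label{sec:words}
Here we set up the combinatorial language and relate it to the spectrum. We
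regard $\FF^{n+m}$ as the edge set of the complete bipartite graph with
\emph{left} vertices $\FF^n$ and \emph{right} vertices $\FF^m$.

\subsection{Words}
A \emph{word of order} $\ell$ is a sequence $u=x_1y_1\cdots x_\ell y_\ell$ of
alternately left and right vertices with $x_i\neq x_{i+1}$ and
$y_i\neq y_{i+1}$, indices being read modulo $\ell$. It is a closed
non-backtracking walk whose $2\ell$ \emph{steps} are the edges $(x_i,y_i)$ and
$(x_{i+1},y_i)$. Let $A(u)$ be the product of the entries of $A$ over the steps.
Put
\[
q=(N-1)(M-1),\qquad W_\ell=q^{-\ell/2}\sum_{u\text{ of order }\ell}A(u),\qquad
\theta_i=\frac{M\lambda_i-(N+M-2)}{\sqrt q}.
\]
There are no words of order $1$, so $W_1=0$. Let $T_\ell$ be the Chebyshev
polynomial normalized by $T_\ell(2\cos\phi)=2\cos\ell\phi$.

\begin{Lemma}\label{lem:trace}
For every $\ell\geq1$,
\[
\sum_{i=1}^NT_\ell(\theta_i)=W_\ell-Nb_\ell,\qquad\text{where}\quad
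b_\ell=\frac{q-1+(M-N)(1-N)^\ell}{Nq^{\ell/2}}.
\]
\end{Lemma}
\begin{proof}
This is the Ihara--Bass formula \cite{Bass} with signs; we recall the
derivation. On directed edges let $J$ be the operator which reverses an edge
and multiplies by its sign. Let $\Sigma$ be the incidence matrix between
vertices and the directed edges leaving them. Then $B=J(\Sigma^T\Sigma-1)$ is
the signed non-backtracking matrix, so $\tr B^{2\ell}=2q^{\ell/2}W_\ell$. Since
$(1+tJ)^{-1}J=(J-t)/(1-t^2)$, we have
\[
\det(1-tB)=(1-t^2)^{NM-N-M}\det\big(1-t\Sigma J\Sigma^T+t^2(\Sigma\Sigma^T-1)\big).
\]
Here $\Sigma J\Sigma^T$ is the signed adjacency matrix and $\Sigma\Sigma^T$ is
the diagonal matrix of degrees. Taking a Schur complement, we get
\[
\det(1-tB)=(1-t^2)^{q-1}(1+(N-1)t^2)^{M-N}\prod_{i=1}^N(1-\sqrt q\,\theta_it^2+qt^4).
\]
Now compare the coefficients of $t^{2\ell}$ in the logarithms of the two sides.
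\end{proof}

Note that $b_1=(N-2)/\sqrt q$, while for $\ell\geq2$
\[
b_\ell=\frac{q-1}{Nq^{\ell/2}}+(-1)^\ell(\kappa^{-1}-1)\Big(\frac{N-1}{M-1}\Big)^{\ell/2}.
\]
Hence for fixed $\kappa$ the $b_\ell$ are smooth functions of $1/N\in[0,1/4]$.
They are bounded uniformly in $\ell$, and their first two derivatives are
$O(\ell^2)$.

\subsection{Eulerian graphs}\label{sub:euler}
By an \emph{Eulerian graph} we mean a finite simple bipartite graph $O$, with
sides marked left and right, in which all degrees are positive and even. It
need not be connected. We write $E$ for its edge set, $w$ for $|E|$, and $c$ for
the number of its components. A \emph{labeling} maps the left vertices
injectively into $\FF^n$ and the right vertices injectively into $\FF^m$. It
yields a family of distinct points $z(e)$, $e\in E$. Let $\NNN(O)$ be the number
of labelings for which this family is null. For the empty graph, $\NNN(O)=1$.

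Let $\XXX\subset\FF^E$ be the space of functions depending only on the left
endpoint of an edge, and define $\YYY$ likewise with the right endpoint. Their
intersection consists of the functions constant on components. Hence for every
subspace $D\subset\FF^E$,
\begin{equation}\label{eq:split}
\dim(D\cap\XXX)+\dim(D\cap\YYY)\leq\dim D+c.
\end{equation}

\section{Column spaces}\label{sec:columns}
In this section we count null families of bounded size.

\subsection{Notation}
We give $\FF^E$ the pointwise product and the standard bilinear form. For
subspaces $U$ and $U'$, the span of all products is denoted by $UU'$. The
\emph{columns} of a family $(z(e))_{e\in E}$ are the $n+m$ functions
$e\mapsto z(e)_i$. Columns with different indices are regarded as distinct. Let
$X$ be the span of $1$ and the $x$-columns, and $Y$ the span of $1$ and the
$y$-columns. Put
\[
V=X+Y,\qquad X_0=X\cap(V^{d-1})^\perp,\qquad Y_0=Y\cap(V^{d-1})^\perp.
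\]
Thus $V^j$ is the space of polynomial functions of degree at most $j$ on the
family, and both $X_0$ and $Y_0$ are orthogonal to $V^2$.

\begin{Lemma}\label{lem:standard}
Suppose that the family consists of $w\geq1$ distinct points.
(i) If $V^j\neq\FF^E$, then $w\geq2^{j+1}$.
(ii) If $V^2$ has codimension at least $2$, then $\dim V^2\geq\dim V+5$ and $w>8$.
(iii) If $\dim V^2=h$, then $w\leq h2^{\sqrt{2h}}$.
\end{Lemma}
\noindent Part (iii) is a weak form of Wei's theorem on Reed--Muller codes
\cite{Wei}. For its use in counting linearly dependent points, compare
\cite{ASW}.
\begin{proof}
Consider the standard monomials of the ideal of the point set, for a graded
monomial order \cite{CLO}. There are $w$ of them, they are multilinear, and
their divisors are again standard. Those of degree at most $j$ form a basis of
$V^j$. In (i) there is a standard monomial of degree $j+1$, and it has $2^{j+1}$
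divisors. In (ii) there are two of degree at least $3$. Together they have more
than eight divisors, at least five of which are quadratic.

For (iii), view the standard monomials of degrees $1$ and $2$ as the vertices
and edges of a graph. Every standard monomial is a clique. Each nonempty
subgraph has at most $h$ edges, and hence a vertex of degree at most
$\sqrt{2h}$. Deleting such vertices one by one, we find at most
$1+(h-1)2^{\sqrt{2h}}$ cliques, the empty one included.
\end{proof}

\begin{Lemma}\label{lem:columns}
Let $|E|=w$, and let $n$ and $m$ be arbitrary. The number of null families with
prescribed $X$ and $Y$ is at most $(n+m)^CN^{\dim X_0}M^{\dim Y_0}$, where $C$
depends only on $d$ and $w$.
\end{Lemma}
\begin{proof}
Call a column \emph{bad} if it is not orthogonal to $V^{d-1}$. The other columns
lie in $X_0$ or $Y_0$, so it suffices to show that at most $(d-1)w$ columns are
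bad. Suppose that there are more. Choose disjoint sets $B_1,\dots,B_{d-1}$ of
bad columns, each a maximal independent set among those not yet chosen. Some bad
column $g$ is left over; put $B_d=\{g\}$. Then $g$ lies in the span of each
$B_i$.

Let $\pi$ be a product of $j$ distinct columns, $0\leq j\leq d-1$. At least
$d-j$ of the sets $B_i$ avoid these columns. Write $g=g^{d-j}$, and expand each
factor in a different one of these sets. This expresses $g\pi$ as a sum of
products of $d$ distinct columns. So $g\perp\pi$ for all such $\pi$, and $g$ is
not bad, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:small}
For a fixed nonempty Eulerian graph $O$ we have
$\NNN(O)\leq n^CN^{w/2+(c-2)_+-1}$, where $C$ may depend on $O$.
\end{Proposition}
\begin{proof}
There are boundedly many pairs $(X,Y)$. Consider one which arises from a
labeling, and put $s=\dim(X_0+Y_0)$. Since $\dim(X_0\cap Y_0)\leq\min(s,c)$,
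\[
\dim X_0+\dim Y_0\leq s+\min(s,2)+(c-2)_+ .
\]
By Lemma~\ref{lem:columns} it remains to show that $s+\min(s,2)\leq w/2-1$.
Note that $w$ is even, that $w\geq4$, and that $V^2$ has codimension at least
$s$. This settles $s=0$. If $s=1$, then $w\geq8$ by
Lemma~\ref{lem:standard}(i). If $s\geq2$, then Lemma~\ref{lem:standard}(ii)
gives $w\geq s+\dim V^2\geq2s+5$, and so $w/2\geq s+3$.
\end{proof}

\section{Null labelings of large graphs}\label{sec:large}
The number of subspaces of $\FF^E$ is about $2^{w^2/4}$, so the preceding method
fails once $w$ is a large multiple of $n$. This section supplies the estimate
which replaces it. Put
\[
\delta(w)=\frac1{8\log_2(w+1)},\qquad
\gamma(w)=\min\Big(\frac{w\,\delta(w)}8,\frac n{100}\Big).
\]

\begin{Proposition}\label{prop:large}
There is $\epsilon>0$, depending only on $d$ and $\tau$, such that for large $n$
and every Eulerian graph $O$ with $0<w\leq\epsilon n^{4/3}$,
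\[
\NNN(O)\leq N^{w/2+c-\gamma(w)/10}.
\]
\end{Proposition}
\noindent The gain in the exponent comes from the following lemma. The induction
in its proof is that of Petridis \cite{Pet}, in the setting of algebras
\cite{BL}.

\begin{Lemma}\label{lem:growth}
Let $|E'|=k\leq w$. Let $U\subset\FF^{E'}$ be a subspace on which the
evaluations at the points of $E'$ are distinct and nonzero. If a subspace
$D\subset\FF^{E'}$ is orthogonal to $DU$, then $\dim D\leq(1/2-\delta(w))k$.
\end{Lemma}
\begin{proof}
We may assume $D\neq0$. Put $t=\lfloor\log_2(k+1)\rfloor$. View $E'$ as a set of
nonzero points of the dual of $U$. By Lemma~\ref{lem:standard}(i) applied to
$E'\cup\{0\}$, every function on $E'$ is a polynomial of degree at most $t$
without constant term. Since $g=g^2$ for $g\in U$, it follows that
$U^t=\FF^{E'}$.

Now extend scalars to the algebraic closure of $\FF$. This preserves dimensions,
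products and orthogonality. The space $U$, and hence each $U^i$, is now spanned
by invertible (that is, nowhere vanishing) functions. Choose a nonzero subspace
$B\subset D$ minimizing the ratio $K=\dim BU/\dim B$. We claim that
\begin{equation}\label{eq:petridis}
\dim HBU\leq K\dim HB
\end{equation}
for every space $H$ spanned by invertible functions. Let $H$ be spanned by $H'$
and an invertible $g$, where the claim is known for $H'$. Put
$B'=\{b\in B:gb\in H'B\}$. Then $\dim HB=\dim H'B+\dim B-\dim B'$. The space
$gB'U$ lies in both $H'BU$ and $gBU$. Therefore
\begin{align*}
\dim HBU&\leq\dim H'BU+\dim BU-\dim B'U\\
&\leq K(\dim H'B+\dim B-\dim B'),
\end{align*}
which proves \eqref{eq:petridis} by induction.

Taking $H=U,\dots,U^{t-1}$ gives $|\supp B|=\dim BU^t\leq K^t\dim B$. On the
other hand $B\perp gB$ for an invertible $g\in U$, so $2\dim B\leq|\supp B|$.
Hence $K\geq2^{1/t}$. Finally $k\geq\dim D+\dim DU\geq(1+K)\dim D$, and
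$1/(1+2^{1/t})\leq1/2-1/(8t)$.
\end{proof}

\subsection{Stages}
Fix $O$ as in Proposition~\ref{prop:large}, and write $\delta=\delta(w)$,
$\gamma=\gamma(w)$. We reveal a labeling in stages. At stage $0$ we reveal $\tau$
of the $y$-columns. The other columns are grouped into $n$ pairs, each
consisting of an $x$-column and a $y$-column, and the $j$th pair is revealed at
stage $j$.

Let $z^j(e)$ be the part of $z(e)$ known at stage $j$. The \emph{classes} at
stage $j$ are the level sets of $z^j$. Let $U_j$ and $Q_j$ be the spans of the
products of, respectively, $d-2$ and $d-1$ distinct columns known at stage $j$.
Put $t_j=\dim Q_j$, so that $t_0\leq\dots\leq t_n\leq w$.

\subsection{Reduction to regular labelings}\label{sub:regular}
Put $j_*=\lceil n/4\rceil$, $j_1=\lfloor n/2\rfloor$ and $j_2=\lceil3n/4\rceil$.
Call an edge $e$ \emph{light} if $z(e)$ has Hamming weight at most $\log^2n$.
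Call a labeling \emph{regular} under the following two conditions:
\begin{itemize}
\item If $e$ is not light, then $z^{j_*}(e)$ has weight at least $d-2$.
\item For $J=[j_*,j_1]$ or for $J=[j_2,n-1]$, at every stage $j\in J$ at least
$w/8$ edges lie in classes of size different from $2$.
\end{itemize}

Apply a uniformly random permutation of the $n$ pairs to a fixed labeling. By
the tail bound for the hypergeometric law, the first condition fails with
probability at most $w\exp(-\log^2n/C)=o(1)$.

Say that an edge is \emph{useful} if its class has size at least $3$ at stage
$j_1$, or size $1$ at stage $j_2$. Condition on stage $j_1$. If the class of $e$
is $\{e,e'\}$, then some unrevealed pair distinguishes $e$ from $e'$, and this
pair appears by stage $j_2$ with probability at least $1/2$. So every edge is
useful with probability at least $1/2$. Hence at least $w/4$ edges are useful
with probability at least $1/3$. Classes only shrink, so this event implies the
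second condition.

The permutations preserve nullity. Consequently, for large $n$, at least a
quarter of the null labelings are regular. We shall count the regular null
labelings for which the following \emph{data} are prescribed: the light edges and
their points $z(e)$, the sequence $(t_j)$, and the interval $J$. There are at
most $2^{Cw\log^3n}$ choices of data.

\begin{Lemma}\label{lem:steps}
Among regular null labelings with prescribed data, the following hold.
\begin{enumerate}
\item There are at most $2^{j(t_j+c)+Cw(\sqrt w+\log n)}$ possibilities for $z^j$.
\item Given $z^j$, there are at most $2^{w-t_j+c}$ possibilities for $z^{j+1}$.
\item If $j\geq j_*$ and $t_{j+1}=t_j$, then given $z^j$ there are at most
$2^{w/2+c}$ possibilities for $z^{j+1}$. If moreover $j\in J$, there are at most
$2^{w/2+c-\gamma}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For a point $\zeta\in\FF^{2j+\tau}$ let $\nu(\zeta)$ be the vector of its
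multilinear monomials of degree $d-1$. Then $t_j$ is the rank of the vectors
$\nu(z^j(e))$. We claim that a given space of dimension at most $w$ contains
$\nu(\zeta)$ for at most $2^{C(\sqrt w+\log n)}$ points $\zeta$. Indeed, at most
$n^C$ points have weight less than $d-1$. Each of the others equals $1$ on one of
at most $n^C$ sets of $d-1$ coordinates. On the points which equal $1$ on a given
such set, every monomial of degree at most $2$ agrees with a multilinear monomial
of degree $d-1$. By Lemma~\ref{lem:standard}(iii), at most $w2^{\sqrt{2w}}$ of
these points have $\nu(\zeta)$ in the given space. The claim follows.

Now fix a rooted spanning forest of $O$. Label the $c$ roots, and then each other
vertex after its parent. A new vertex determines $z^j(e)$ for its parent edge
$e$. At most $t_j$ times, $\nu(z^j(e))$ is independent of the vectors of the
earlier forest edges. These times can be chosen in at most $2^w$ ways. At these
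times, and for the roots, there are at most $2^{j+\tau}$ labels. At all other
times the claim applies. This proves (1).

(2) By nullity both new columns are orthogonal to $Q_j$. Apply \eqref{eq:split}.

(3) Since $Q_{j+1}=Q_j$, each new column $g$ satisfies $gU_j\subset Q_j$. Its
values on light edges are prescribed. Hence it ranges over a subset of a coset of
\[
D=\{g\in Q_j^\perp:\ gU_j\subset Q_j,\ g=0\text{ on light edges}\}.
\]
By \eqref{eq:split} there are at most $2^{\dim D+c}$ possibilities.

Call a class \emph{visible} if $z^j$ has weight at least $d-2$ on it. By
regularity the other classes consist of light edges, so $D$ vanishes on them. On
a visible class some element of $U_j$ equals $1$. Elements of $Q_j$ are constant
on classes, so the same is then true of elements of $D$.

Let $E'$ contain one edge from each visible class of odd size. Classes of even
size contribute nothing to inner products between $D$ and $Q_j$. So the
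restrictions $D'$ and $U'$ of $D$ and $U_j$ to $E'$ satisfy $D'\perp D'U'$. A set
of size at least $d-2$ is determined by its subsets of size $d-2$, so $U'$
satisfies the hypothesis of Lemma~\ref{lem:growth}. Therefore
\[
\dim D\leq(1/2-\delta)\,\#\{\text{classes of odd size}\}+\#\{\text{classes of even size}\}.
\]
A class of size $2$ contributes $1$ to the right side. A class of any other size
$k$ contributes at most $(1/2-\delta)k$. Thus $\dim D\leq w/2$, and for $j\in J$
we have $\dim D\leq w/2-\delta w/8\leq w/2-\gamma$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:large}}
Fix the data. Put $\gamma_j=0$ for $j<j_*$ and $\gamma_j=\gamma$ for $j\geq j_*$.
Let $j_0$ be the last stage at which $t_j\leq w/2-\gamma_j$, or $0$ if there is
none. By Lemma~\ref{lem:steps}(1) the number of possibilities for $z^{j_0}$ is at
most
\[
2^{j_0(w/2+c)-j_0\gamma_{j_0}+Cw(\sqrt w+\log n)}.
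\]
The next pair of columns, if there is one, has at most $4^w$ values. For
$j_0<j<n$, Lemma~\ref{lem:steps} bounds the number of ways of passing from stage
$j$ to stage $j+1$ by $2^{w/2+c+\eta_j}$, where $\eta_j$ is as follows:
\begin{itemize}
\item If $j<j_*$, then $t_j>w/2$, and $\eta_j=0$ by (2).
\item If $j\geq j_*$ and $t_j>w/2+\gamma$, then $\eta_j=-\gamma$ by (2).
\item If $j\geq j_*$, $t_j\leq w/2+\gamma$ and $t_{j+1}=t_j$, then
$\eta_j=-\gamma\one_{\{j\in J\}}$ by (3).
\item Otherwise $|t_j-w/2|\leq\gamma$ and $t_{j+1}>t_j$. This happens at most
$2\gamma+1$ times, and $\eta_j=\gamma$ by (2).
\end{itemize}
If $j_0\geq j_*$, then $j_0\gamma_{j_0}\geq\gamma n/4$. If $j_0<j_*$, then
$\eta_j=-\gamma$ for all but $2\gamma+1$ of the stages in $J$, and $J$ has at
least $n/4-2$ stages. In both cases, since $\gamma\leq n/100$,
\[
-j_0\gamma_{j_0}+\sum_j\eta_j\leq-\gamma(n/4-4\gamma-4)\leq-\gamma n/5
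\]
for large $n$. Summing over the data and using \S\ref{sub:regular}, we obtain
\[
\NNN(O)\leq N^{w/2+c-\gamma/5}\,2^{Cw(\sqrt w+\log^3n)}.
\]
For $w\leq\epsilon n^{4/3}$, with $\epsilon$ small and $n$ large, the last
exponent is at most $\gamma n/10$, whichever term attains the minimum defining
$\gamma$. \qed

\section{Proof of Theorem~\ref{thm:LLN}}\label{sec:proofI}
Let $L$ be the largest even integer not exceeding $\epsilon n^{4/3}/4$. A tuple
of words is \emph{null} if the family of all its steps is null. It is \emph{even}
if its words jointly traverse every edge an even number of times.

\begin{Proposition}\label{prop:pairs}
Let $n$ be large and $2\leq\ell\leq L$. Among ordered pairs of words of order
$\ell$:
\begin{enumerate}
\item At most $\ell^C(NM)^\ell$ are even.
\item At most $N^{-1/2}(NM)^\ell$ are null but not even.
\item For fixed $\ell$, in all but $o((NM)^\ell)$ of the even pairs, either both
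words go once around the same simple cycle, or each goes twice around a simple
cycle.
\end{enumerate}
Consequently, by \eqref{eq:null},
\begin{equation}\label{eq:second}
\EE W_\ell^2\leq\ell^C\qquad(2\leq\ell\leq L).
\end{equation}
\end{Proposition}
\begin{proof}
Two pairs are \emph{equivalent} if they differ by renaming left vertices and
renaming right vertices. Let $G$ be the graph traced by a pair, with $v$ vertices
and $p$ edges. It has at most two components, and all its degrees are at least
$2$. The edges traversed an odd number of times form an Eulerian graph $O$, with
$w$ edges, $c$ components and $v_O$ vertices. Define $s$ and $g$ by
\[
4\ell=w+2(p-w)+s,\qquad p-w=v-v_O+(c-2)_++g.
\]
Then $s\geq0$, as it counts the traversals beyond the first of an edge of $O$ and
beyond the second of any other edge. Also $g\geq0$. Indeed, consider a component
of $G$ containing $c'$ components of $O$. Its edges outside $O$ outnumber its
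vertices outside $O$ by at least $(c'-1)_+$. For $c'>0$ this follows by
contracting those components, and for $c'=0$ it follows from the degree bound. We
record that
\begin{equation}\label{eq:euler}
p-v\leq g+w,\qquad v-v_O=2\ell-w/2-(c-2)_+-s/2-g.
\end{equation}

We claim that there are at most $(4\ell)^{C(1+w+s+g)}$ equivalence classes with
given $w,s,g$. Call a vertex \emph{special} if it has degree at least $3$ or is
the initial vertex of one of the words. Since the sum of $\deg-2$ over all
vertices is $2(p-v)$, the degrees of the special vertices sum to at most
$6(p-v)+4$. Hence at most $12(p-v)+8+s$ steps touch a special vertex. Number the
vertices in order of first appearance. Record the times and destinations of these
steps, and the initial vertex of the second word.

This record determines the class. To see this, consider an unrecorded step from
$\alpha$ to $\beta$. Both vertices have degree $2$, and each passage through
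either of them uses both of its edges. If $\alpha$ was visited before, its
neighbors are known, and $\beta$ is the one from which the walk did not arrive.
If $\alpha$ is visited for the first time, then $\beta$ is new, since an earlier
passage through $\beta$ would mean an earlier visit to $\alpha$ or a backtrack.
The claim now follows from \eqref{eq:euler}.

The graph $G$ has at most $p/2\leq\ell+w/4$ right vertices. So the number of null
pairs in a class is at most $\NNN(O)N^{v-v_O}2^{\tau(\ell+w/4)}$. By
\eqref{eq:euler} this is at most
\[
(NM)^\ell\,2^{\tau w}\Lambda(w)N^{-s/2-g},\qquad
\Lambda(w)=\max_O\NNN(O)N^{-w/2-(c-2)_+},
\]
the maximum being over Eulerian graphs with $w$ edges. The sum of
$(4\ell)^{C(s+g)}N^{-s/2-g}$ over $(s,g)\neq(0,0)$ tends to zero, uniformly in
$\ell\leq L$. Since $\Lambda(0)=1$, we get (1). If $w=s=g=0$, then all degrees in
$G$ equal $2$ and each edge is traversed exactly twice. This gives (3).

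For (2) we must bound the sum of $n^{C(1+w)}\Lambda(w)$ over $0<w\leq4L$.
Proposition~\ref{prop:large} gives $\Lambda(w)\leq N^{2-\gamma(w)/10}$. For large
$n$ we have $n^{C(1+w)}\leq N^{\gamma(w)/20}$ throughout this range. Choose a
constant $w_0$ such that $\gamma(w)\geq60$ for $w>w_0$ and large $n$. The terms
with $w>w_0$ are then at most $1/N$ each. The others are at most $n^C/N$ by
Proposition~\ref{prop:small}. This proves (2).
\end{proof}

\subsection{End of the proof}
By \eqref{eq:second} and the Borel--Cantelli lemma, $W_\ell/N\to0$ almost surely
for each $\ell$. By Lemma~\ref{lem:trace}, each moment of the empirical
distribution therefore converges almost surely to a constant which does not
depend on $R$. When $R$ is uniform the entries of $A$ are independent, so these
constants are the moments of $\mu_\kappa$ by \cite{MP}. This proves (i).

By \eqref{eq:second}, $|W_L|\leq N$ with probability at least $1-1/N$. Since $L$
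is even, $T_L\geq-2$ on $\RR$. On this event Lemma~\ref{lem:trace} therefore
gives $T_L(\theta_i)\leq CN$ for every $i$. If $|\theta_i|=2\cosh a$ with $a>0$,
then $T_L(\theta_i)\geq e^{La}$, whence $a\leq Cn/L\leq Cn^{-1/3}$. Thus
$|\theta_i|\leq2+Cn^{-2/3}$ for all $i$, which gives (ii). \qed

\section{Cycles and their areas}\label{sec:areas}
We next determine which tuples of words contribute to the joint moments of the
$W_\ell$. In this section the number of words and their orders are fixed, and
constants may depend on them.

\subsection{Generic words}
A word $u=x_1y_1\cdots x_\ell y_\ell$ is \emph{generic} if $x_1,\dots,x_\ell$ are
affinely independent, and so are $y_1,\dots,y_\ell$. Its \emph{area} is the
$n$-by-$m$ matrix over $\FF$ given by
\[
\omega(u)=\sum_{\text{steps }(x,y)}xy^T=\sum_{i<\ell}(x_i+x_{i+1})(y_i+y_\ell)^T.
\]
For a generic word the area has rank $\ell-1$. Its column space is spanned by the
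differences of the $x_i$, and its row space by the differences of the $y_i$. We
shall use repeatedly that a function of $x$ alone, or of $y$ alone, sums to zero
over the steps of a word.

\begin{Lemma}\label{lem:areas}
Let $\omega_1,\dots,\omega_k$ be nonzero matrices over $\FF$ with sum zero. Let
$r$ be the dimension of their span. Let $\sigma$ be the dimension of the sum of
their column spaces plus the dimension of the sum of their row spaces. Then
\[
\sigma\leq2r+\sum_{i=1}^k(\rk\omega_i-1).
\]
If equality holds, then the distinct matrices in the list have independent column
spaces and independent row spaces, each occurs an even number of times, and those
of rank at least $2$ occur exactly twice.
\end{Lemma}
\begin{proof}
We add the matrices in batches and follow both sides of the inequality. At any
time the remaining matrices are dependent modulo the span of those already added.
Take a minimal such dependent set $I$ as the next batch. Then $r$ increases by
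$|I|-1$. So the right side increases by $p+|I|-2$, where
$p=\sum_{i\in I}\rk\omega_i$.

If $|I|=1$, then $\sigma$ does not increase. In general, concatenating rank
factorizations gives $\sum_{i\in I}\omega_i=BB'^T$, where $B$ and $B'$ have $p$
columns. This product vanishes modulo the old column and row spaces. By
Sylvester's inequality the ranks of $B$ and $B'$ modulo these spaces add up to at
most $p$. So $\sigma$ increases by at most $p$, and the inequality follows.

Any minimal dependent set may serve as the first batch. In case of equality all
such sets thus have two elements. So the distinct matrices are linearly
independent, and their multiplicities $k_1,\dots,k_r$ are even. If their ranks
are $p_1,\dots,p_r$, then
\[
\sum_{b=1}^r\big(2+k_b(p_b-1)\big)=\sigma\leq\sum_{b=1}^r2p_b .
\]
Each term on the left is at least $2p_b$, with equality only if $k_b=2$ or
$p_b=1$. The remaining assertions follow.
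\end{proof}

\subsection{Principal tuples}
A tuple of generic words is \emph{principal} under the following two conditions:
\begin{itemize}
\item The distinct areas have independent column spaces and independent row
spaces, and each occurs an even number of times.
\item Except for areas of rank one when $d=3$, each area occurs exactly twice,
and its two words trace the same cycle.
\end{itemize}

\begin{Proposition}\label{prop:principal}
Fix $\ell_1,\dots,\ell_k\geq2$ and put $K=\sum\ell_i$. At most $n^CN^{K-1}$ tuples
of generic words of orders $\ell_1,\dots,\ell_k$ are null but not principal.
\end{Proposition}
\begin{proof}
Let $E$ be the disjoint union of the sets of steps, and use the notation of
\S\ref{sec:columns}. By Lemma~\ref{lem:columns} it suffices to prove that
$\dim X_0+\dim Y_0\leq K$, with equality only for principal tuples.

Let $\omega_i$ be the areas, and define $r$ and $\sigma$ as in
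Lemma~\ref{lem:areas}. Put $\omega_0=\sum_{i\geq1}\omega_i$. Let
$\CCC\cong\FF^k$ be the space of functions on $E$ constant on each word. Let
$\CCC_0=\{g\in\CCC:\sum g_i\omega_i=0\}$, which has dimension $k-r$. Since
$X_0\perp XY$, we have $X_0\cap\CCC\subset\CCC_0$. The quotient $X/(X\cap\CCC)$ is
the dual of the sum of the column spaces of the areas. Since $X_0\perp Y$, the
image of $X_0$ in this quotient annihilates the column space of $\omega_0$. The
same holds for $Y_0$ and row spaces. Thus
\begin{equation}\label{eq:dof}
\dim X_0+\dim Y_0\leq\sigma-2\rk\omega_0+2(k-r).
\end{equation}
Note that $K=2k+\sum_{i\geq1}(\rk\omega_i-1)$. If $\omega_0\neq0$, apply
Lemma~\ref{lem:areas} to $\omega_0,\dots,\omega_k$, which has the same $r$ and
$\sigma$. It bounds \eqref{eq:dof} by $K-\rk\omega_0-1$. If $\omega_0=0$, the
lemma bounds \eqref{eq:dof} by $K$.

Suppose now that $\dim X_0+\dim Y_0=K$. Then equality holds in
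Lemma~\ref{lem:areas}, and moreover
\[
\CCC_0\subset X_0,\qquad X\subset X_0+\CCC,\qquad Y\subset Y_0+\CCC.
\]
Consider an area which belongs to exactly two words $u$ and $u'$. Let $\psi$ be a
linear form on $\FF^m$ which vanishes on the row spaces of the other areas. The
function $\psi(y)$ lies in $Y_0+\CCC$, so it is orthogonal to $X^2$. It is
constant on every word other than $u$ and $u'$. Writing $\hat x=(1,x)$, we get
\[
\sum_i\psi(y_{i-1}+y_i)\,\hat x_i\hat x_i^T=\sum_i\psi(y'_{i-1}+y'_i)\,\hat x'_i\hat x_i'^T .
\]
By genericity and the independence of the row spaces, the coefficients on the
left can be made to form any vector of even weight. Choose one of weight two,
supported at $a$ and $b$. On each side the column space is spanned by the vectors
with nonzero coefficient, and these are independent. The only vectors in the span
of $\hat x_a$ and $\hat x_b$ with first coordinate $1$ are $\hat x_a$ and
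$\hat x_b$. Hence $x_a$ and $x_b$ are vertices of $u'$.

So $u$ and $u'$ have the same left vertices, and likewise the same right
vertices. By genericity the indicator of a given pair of these vertices is a
product of an affine function of $x$ and an affine function of $y$. The sum of
such a product over a word depends only on the area. Hence $u$ and $u'$ have the
same edges.

Finally let $d\geq4$, and suppose that three words $u,u',u''$ share an area,
necessarily of rank one. The indicator of the steps of $u$ and $u'$ lies in
$\CCC_0\subset X_0$, so it is orthogonal to $V^3$. The symmetric difference of
the two cycles has at most $8$ edges, so it is empty by
Lemma~\ref{lem:standard}(i). In the same way $u''$ traces this cycle. But then no
function in $X$ can equal $1$ on $u$ and $0$ on $u''$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:proofII}
Put $G_\ell=(NM)^{-\ell/2}\sum A(u)$, the sum being over generic words of order
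$\ell$. Put $m_\ell=1$ if $\ell$ is even and at least $4$, and $m_\ell=0$
otherwise.

\begin{Lemma}\label{lem:generic}
For fixed $\ell\geq2$, we have $W_\ell-G_\ell-m_\ell\to0$ in $L^2$.
\end{Lemma}
\begin{proof}
There are $(m_\ell+o(1))q^{\ell/2}$ words which go twice around a simple cycle,
and each has $A(u)=1$. Consider the sum of $A(u)$ over words which are neither of
this kind nor generic. By \eqref{eq:null} its second moment is at most the number
of null pairs of such words. Only $o((NM)^\ell)$ words are not generic, so by
Proposition~\ref{prop:pairs}(2),(3) this number is $o((NM)^\ell)$. In view of
\eqref{eq:second}, the difference between the normalizations by $q$ and by $NM$
is negligible.
\end{proof}

\begin{Lemma}\label{lem:joint}
The finite-dimensional distributions of $(G_\ell)_{\ell\geq2}$ converge to those
of $(Z_\ell)_{\ell\geq2}$.
\end{Lemma}
\begin{proof}
Expand $\EE\prod_{i=1}^kG_{\ell_i}$ as a sum over tuples. By \eqref{eq:null} and
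Proposition~\ref{prop:principal} we may keep only the principal tuples. Sort them
according to the partition of $\{1,\dots,k\}$ into blocks of equal area. Orders
are constant on blocks, and the independence conditions between blocks exclude
only a vanishing fraction of the choices. A block of two words of order $\ell$
tracing the same cycle has sign $1$. Given the first word there are $2\ell$
choices for the second, so such a block contributes the factor $2\ell+o(1)$.

It remains to treat blocks of words of order $2$ when $d=3$. Such a word has
vertices $x,x+h$ and $y,y+h'$ with $h,h'\neq0$, and its area is $hh'^T$. Let
$\beta(h,h')$ be the average of $A(u)$ over $x$ and $y$. The exponent of $-1$ in
$A(u)$ is a second difference of the cubic $P+R$. It is therefore affine in
$(x,y)$, with linear part $\Theta((h,0),(0,h'),\cdot)$, where $\Theta$ is the
third difference of $P+R$. So $\beta(h,h')=\pm1$ if this linear form vanishes,
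and $\beta(h,h')=0$ otherwise.

Now $\Theta$ is a uniformly random alternating trilinear form on $\FF^{n+m}$. The
vectors $(h,0)$ and $(0,h')$ of all the blocks are linearly independent, and we
may extend them to a basis. In this basis we see that the linear forms attached
to different blocks are independent, and that each vanishes with probability
$2^{-(n+m-2)}=4/(NM)$. Each $\beta$ occurs to an even power, and each block has
$(1+o(1))NM$ choices of $(h,h')$. So each of these blocks, whatever its even
size, contributes the factor $4+o(1)$.

The difference of two independent Poisson variables of mean $2$ has all even
cumulants equal to $4$ and all odd cumulants equal to $0$. By the moment-cumulant
formula we have thus shown that $\EE\prod G_{\ell_i}\to\EE\prod Z_{\ell_i}$. The
limit has exponential moments, so the method of moments applies.
\end{proof}

\subsection{End of the proof}
Expand
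\[
f\Big(\frac{\sqrt q\,\theta+N+M-2}M\Big)=\alpha_0+\sum_{\ell\geq1}\alpha_\ell T_\ell(\theta).
\]
For fixed $\kappa$ the left side is analytic in $(\theta,1/N)$ near
$[-2,2]\times\{0\}$. Hence there is $\eta>0$ such that $\alpha_\ell$ and its first
two derivatives in $1/N$ are $O(e^{-\eta\ell})$ for large $N$. Also
$\alpha_\ell\to a_\ell(f)$. Put $F(1/N)=\alpha_0-\sum_{\ell\geq1}\alpha_\ell b_\ell$.
By the remark following Lemma~\ref{lem:trace}, $F$ is twice continuously
differentiable up to $0$. By the proof of Theorem~\ref{thm:LLN}(i),
$F(0)=\int f\,d\mu_\kappa$.

On the event of Theorem~\ref{thm:LLN}(ii), Lemma~\ref{lem:trace} gives
\[
\tr f(S)=NF(1/N)+\sum_{\ell\geq2}\alpha_\ell W_\ell,
\]
and also $|W_\ell|\leq CN\exp(C\ell n^{-1/3})$ for all $\ell$. Since
$L/n\to\infty$, the terms with $\ell>L$ contribute $o(1)$ on this event. By
\eqref{eq:second}, the sum over $\ell_0<\ell\leq L$ tends to zero in $L^2$ as
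$\ell_0\to\infty$, uniformly in large $n$. Lemmas~\ref{lem:generic} and
\ref{lem:joint} apply to the terms with $\ell\leq\ell_0$. The theorem follows,
with $E_f=F'(0)+\sum_\ell m_\ell a_\ell(f)$. \qed

\section{Purity and entanglement entropies}\label{sec:entropy}
We now specialize to the quantities of interest for quantum states. The R\'enyi
entropies are $H_\alpha=(1-\alpha)^{-1}\log\tr\varrho^\alpha$, with the limiting
cases $H_1=-\tr\varrho\log\varrho$ and $H_\infty=-\log\|\varrho\|$.

\subsection{Proof of Theorem~\ref{thm:purity}}
Here Assumption~\ref{ass} is not in force. Expanding $\tr(AA^T)^2$ and separating
the terms with a repeated vertex, we get
\[
(NM)^2\tr\varrho^2=NM(N+M-1)+\sum_{u\text{ of order }2}A(u).
\]
By Lemma~\ref{lem:standard}, the space $(V^2)^\perp$ is zero for fewer than $8$
distinct points, and has dimension at most $1$ for $8$ distinct points. So
Lemma~\ref{lem:columns} gives $\NNN(O)\leq(n+m)^C$ for $w<8$, and
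$\NNN(O)\leq(n+m)^CNM$ for $w=8$. The case $w=4$ gives the formula for the mean.

In the second moment of $\sum A(u)$, the pairs of words tracing the same cycle
contribute exactly $4NMq$. Two different $4$-cycles have a symmetric difference
$O$ with $4$, $6$ or $8$ edges. One vertex lies outside $O$ in the first case,
and none in the other two. Hence the remaining null pairs number at most
$(n+m)^CNM$. This gives the formula for the variance. \qed

\medskip
The logarithm is $N$-Lipschitz on $[1/N,1]$, which contains $\tr\varrho^2$. It
follows that $\Var H_2=O(M^{-2})$ for every $d\geq3$. This extends to all degrees
the concentration of entropy found in \cite{ZH} for $d=3$.

\subsection{Entropies of all orders}
Restore Assumption~\ref{ass}. By Theorem~\ref{thm:LLN}, almost surely
\[
H_\alpha-\log N\longrightarrow
\begin{cases}
(1-\alpha)^{-1}\log\int\lambda^\alpha\,d\mu_\kappa&\text{if }0<\alpha<\infty,\ \alpha\neq1,\\
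-\kappa/2&\text{if }\alpha=1,\\
-2\log(1+\sqrt\kappa)&\text{if }\alpha=\infty.
\end{cases}
\]
These are the values for a uniformly random state; the second is Page's.

If $\kappa<1$, then Theorem~\ref{thm:CLT} applies to
$f(\lambda)=\lambda\log\lambda$. So for $R=0$ the variable
$N(H_1-\log N+\kappa/2)$ converges in distribution, and the limit is Gaussian for
$d\geq4$. Expanding $\log|1+\sqrt\kappa e^{i\phi}|^2$ in a Fourier series gives
$a_2(f)=\kappa(3-\kappa)/6$. For $d=3$ the limit therefore has the nonzero fourth
cumulant $4a_2(f)^4$.

\section{Concluding remark}
Our results concern the global scale of the spectrum. The counting stops at words
of order about $n^{4/3}$, so it says nothing about eigenvalue spacings, and we do
not expect the rate in Theorem~\ref{thm:LLN}(ii) to be sharp. Apart from
Theorem~\ref{thm:purity}, we have not treated the regime $m-n\to\infty$. Nor does
Theorem~\ref{thm:CLT} cover the fluctuations of $H_1$ when $m=n$, since
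$\lambda\log\lambda$ is then singular at the lower edge.

\end{document}
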